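# The Bethe Free Energy Gives the Conditional Entropy of Regular LDPC Codes at Every Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macris and Vuffray proved that the Bethe free energy of a regular low-density parity-check code is asymptotically exact on a very noisy binary symmetric channel. They assumed an odd variable degree and the existence of a small solution of the belief propagation equations. We treat all degrees $3\le l<r$, all binary memoryless symmetric channels and all noise levels. We prove the replica-symmetric formula for the conditional entropy, and show that its value is the Bethe free energy of an asymptotic solution of the belief propagation equations. For an explicit range of degrees, which contains $4\le l<r\le 2l$, the ordinary decoder finds such a solution everywhere above the MAP threshold. A counterexample shows that this last statement needs a restriction on the degrees. At high noise we remove both assumptions of Macris and Vuffray and obtain the optimal error $\Theta(1/n)$, uniformly in the channel output.

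## I. Introduction

The conditional entropy of a code is the average free energy of the graphical model used in maximum a posteriori (MAP) decoding. For low-density parity-check (LDPC) codes, belief propagation (BP) supplies a candidate for this quantity, the Bethe free energy. We ask when the candidate is correct.

Macris and Vuffray [1] answered this for $(l,r)$-regular codes on the binary symmetric channel (BSC) with flip probability near $1/2$. They bound the expected error by $O(n^{-a})$ with $a<1-2/r$. Their proof needs $l$ odd, and they assume that a small BP solution exists in a noise range independent of $n$. They suggest that exactness should persist down to the MAP threshold.

Most other work concerns the ensemble average, for which the replica method predicts a variational formula. Montanari [2] proved that the formula is a lower bound for even $r$. Kudekar and Macris [3] extended the bound to odd $r$ for erasure, Gaussian and very noisy channels. Equality is known for the erasure channel [4] and at low noise [5]. The strongest general result we know is that of Giurgiu, Macris and Urbanke [6], which builds on [7]. It gives equality above the MAP threshold for even $r$, under a regularity condition that holds for large degrees. For generator-matrix codes the formula is proved in [8], [9]. The general theorem of [9] requires positive and balanced weights, which excludes both parity constraints and channel observations of individual bits.

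We prove the formula for every channel and all $3\le l<r$, and realize its value by messages on the given code (Theorem 1). We then give conditions under which the ordinary decoder produces these messages (Theorem 3), and under which they converge to an exact solution (Corollary 4). Finally, we sharpen the theorem of [1] in its own regime (Theorem 6).

Several of the tools are borrowed. The proof of the formula follows the strategy of [8], [9], which combines interpolation [2], pinning [10] and the Aizenman–Sims–Starr scheme [11]. Approximate BP solutions for models with positive weights were studied in [12]. We construct ours by proving endogeny in the sense of [13]. The calculus of symmetric densities comes from [14], [15]. Moment expansions of the potential at a fixed point are used by Kasai [16] for MacKay–Neal codes and, as we recall, by Boczkowski in work on information combining. At high noise we use duality, as [5] does at low noise, together with polymer models on expanders in the manner of [17], [18].

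Section II fixes notation and Section III states the results. Sections IV–VII contain the proofs. Section VIII gives the counterexample and lists what remains open. Two technical estimates are left to the appendices.

## II. Preliminaries

### A. Tanner Graphs

Fix $3\le l<r$, and put $m=nl/r$ and $B=(l-1)(r-1)$. The graph $\Gamma$ is uniform among simple bipartite graphs with $n$ variable nodes of degree $l$ and a set $C$ of $m$ check nodes of degree $r$. Letters $i,j$ denote variables and $a,b$ denote checks.

In the configuration model each variable has $l$ sockets, and these are matched uniformly to the check sockets. The resulting graph is simple with probability bounded away from zero [19]. Bounds on expectations of nonnegative quantities therefore transfer to $\Gamma$ at the cost of a constant factor. Logarithms are natural, and $h_2$ is the binary entropy function.

### B. Transmission with LDPC Codes

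A law $\mathsf x$ on $(-\infty,+\infty]$ is *symmetric* if $\mathsf x(-du)=e^{-2u}\mathsf x(du)$ on $\mathbb R$. In particular $\int e^{-2u}\,d\mathsf x\le1$. A binary memoryless symmetric channel is described by the symmetric law $\mathsf c$ of its half-log-likelihood ratio. We may assume that the all-plus word is sent, so the fields $h_i$ are i.i.d. with law $\mathsf c$. Define

$$Z=\sum_{\underline s\in\{\pm1\}^n}\prod_{a}\mathbb I\Big(\prod_{i\in\partial a}s_i=1\Big)\prod_i e^{h_i(s_i-1)},\qquad f=\frac1n\ln Z .$$

Then $\mathbb E_{\underline h}\ln Z=H(\underline X|\underline Y)$.

### C. The Bethe Approximation

Given messages $\underline\eta=(\eta_{i\to a})$, set

$$\tanh\hat\eta_{a\to i}=\prod_{j\in\partial a\setminus i}\tanh\eta_{j\to a},\qquad \tanh\hat\eta_a=\prod_{j\in\partial a}\tanh\eta_{j\to a}.$$

The BP map is $(\mathcal M\underline\eta)_{i\to a}=h_i+\sum_{b\in\partial i\setminus a}\hat\eta_{b\to i}$. We measure the failure of the BP equations by

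$$\operatorname{res}(\underline\eta)=\frac1{nl}\sum_{(i,a)}\big|\tanh\eta_{i\to a}-\tanh(\mathcal M\underline\eta)_{i\to a}\big|.$$

With $\psi(u)=\ln(1+e^{-2u})$, the Bethe free energy is given by

$$nf^{\rm Bethe}(\underline\eta)=\sum_i\psi\Big(h_i+\sum_{a\in\partial i}\hat\eta_{a\to i}\Big)-\sum_{(i,a)}\psi(\hat\eta_{a\to i})+(r-1)\sum_a\psi(\hat\eta_a).\tag{1}$$

Since $\ln(1+\tanh u)=\ln2-\psi(u)$, both $f$ and $f^{\rm Bethe}$ are the quantities of [1] minus $n^{-1}\sum_ih_i$. Their difference is unchanged. Finite solutions of the BP equations are stationary points of (1).

### D. Density Evolution

Let $\circledast$ and $\boxtimes$ be the variable and check convolutions, and let $\Delta_0,\Delta_\infty$ be the useless and perfect channels. Put

$$x_k=\int|\tanh u|^{2k}d\mathsf x,\qquad H(\mathsf x)=\int\psi\,d\mathsf x,\qquad\gamma_k=\frac1{2k(2k-1)}.$$

Write $\mathsf x\le\mathsf y$ if $\mathsf x$ is a degraded version of $\mathsf y$. We use the following standard facts [14, Ch. 4], [15, Sec. II].

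Symmetric laws are determined by their moments and form a compact space, on which $H$ and both convolutions are continuous. The order is preserved by convolutions, mixtures and limits. Monotone sequences converge, and $\mathsf x\le\mathsf y$ implies $x_k\le y_k$. Finally, $\sum_{k\ge1}\gamma_k=\ln2$ and

$$H(\mathsf x)=\sum_k\gamma_k(1-x_k),\qquad(\mathsf x\boxtimes\mathsf y)_k=x_ky_k,\qquad H(\mathsf x\circledast\mathsf y)=\sum_k\gamma_k(1-x_k)(1-y_k).\tag{2}$$

With $\mathsf y=\mathsf x^{\boxtimes(r-1)}$, the density evolution map and the replica-symmetric functional are

$$T\mathsf x=\mathsf c\circledast\mathsf y^{\circledast(l-1)},\qquad \Phi(\mathsf x)=H(\mathsf c\circledast\mathsf y^{\circledast l})-lH(\mathsf y)+\Big(l-\frac lr\Big)H(\mathsf x^{\boxtimes r}).$$

We write $\mathcal H=\max_{\mathsf x}\Phi(\mathsf x)$. The law $\mathsf x^{\rm BP}=\lim_tT^t\Delta_0$ is the least informative fixed point of $T$.

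An *$(\epsilon,\mathsf x,t)$-run* is the following procedure. Replace each $h_i$ by $+\infty$ independently with probability $1-e^{-\epsilon}$. Draw i.i.d. initial messages from $\mathsf x$, and perform $t$ BP iterations with the modified fields. Call the output $\underline\eta^t$. The ordinary decoder is the $(0,\Delta_0,t)$-run. Both $\operatorname{res}$ and $f^{\rm Bethe}$ are always evaluated with the original fields.

## III. Main Results

### A. Arbitrary Noise

**Theorem 1.** *Let $3\le l<r$ and let $\mathsf c$ be any binary memoryless symmetric channel.*

1. *We have $\mathbb E|f-\mathcal H|\to0$. In particular $n^{-1}H(\underline X|\underline Y)\to\mathcal H$ in probability.*
2. *For every $\delta>0$ there are $\epsilon,\mathsf x,t$, independent of $n$, whose run satisfies*
$$\limsup_{n\to\infty}\mathbb E\Big[\operatorname{res}(\underline\eta^t)+\big|f-f^{\rm Bethe}(\underline\eta^t)\big|\Big]\le\delta .$$

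*Remark 2.* Along a degraded family of channels, the MAP threshold is therefore the point where $\mathcal H$ becomes positive. A general run uses the transmitted word. It can be performed in a simulation, but it is not a decoder.

### B. Above the MAP Threshold

Define $s_*>0$ by $\sum_{j=0}^{r-2}e^{js_*}=B$. Put $\mathcal E(s)=h_2\big((1-e^{-s/2})/2\big)$ and

$$F(s)=\mathcal E(s)-(l-1)\mathcal E((r-1)s)+\Big(l-1-\frac lr\Big)\mathcal E(rs),\qquad\Lambda_{l,r}=\max_{0\le s\le s_*}F(s).$$

The number $\Lambda_{l,r}\ge0$ does not depend on the channel.

**Theorem 3.** *If $\mathcal H>\Lambda_{l,r}$, then $\mathsf x^{\rm BP}$ is the only maximizer of $\Phi$, and*

$$\lim_{t\to\infty}\lim_{n\to\infty}\mathbb E\big|f-f^{\rm Bethe}(\mathcal M^t\underline0)\big|=0.\tag{3}$$

*Moreover, $\Lambda_{l,r}=0$ if $l\ge4$ and either $r\le2l$ or $\ln l\,\ln r\le l-3$. For these degrees, (3) holds on every channel with $\mathcal H>0$.*

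For $h>0$ put $L(h)=\frac{r-1}{r-2}h$ and $\rho(h)=B\tanh^{r-2}L(h)$. Suppose that $\|\underline h\|_\infty\le h$ and $\rho(h)<1$. Lemma 12 below shows that $\mathcal M^t\underline0$ converges to an exact BP solution $\underline\eta^\infty$, the only one with $\|\underline\eta\|_\infty\le L(h)$.

**Corollary 4.** *For every $R<1$ there is $l_0$ with the following property. Suppose $l\ge l_0$ and $1-l/r\le R$. Then on every BSC above the MAP threshold the exact solution $\underline\eta^\infty$ exists, and $\mathbb E|f-f^{\rm Bethe}(\underline\eta^\infty)|\to0$.*

*Remark 5.* On the BSC with flip probability $p$, subadditivity of the syndrome entropy gives Gallager's bound

$$\mathcal H\ge h_2(p)-\frac lr\,h_2\Big(\frac{1-(1-2p)^r}2\Big).\tag{4}$$

For $(l,r)=(3,6)$ and $p=1/8$ the right side exceeds $0.038$, while Appendix A gives $\Lambda_{3,6}<0.033$. So (3) holds for this ensemble for all $p\in[1/8,1/2]$. Its MAP threshold is numerically close to $0.10$.

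### C. High Noise

**Theorem 6.** *For all $3\le l<r$ there are $h_0,K_1,K_2>0$ such that $\rho(h_0)<1$ and, for large $n$,*

$$\frac{K_1}n\le\mathbb E_\Gamma\Big[\sup_{\|\underline h\|_\infty\le h_0}\big|f-f^{\rm Bethe}(\underline\eta^\infty)\big|\Big]\le\frac{K_2}n .$$

*Remark 7.* When the parameter $\theta$ of [1] is small, uniqueness shows that every high-noise solution in the sense of that paper equals $\underline\eta^\infty$. Theorem 6 thus proves the existence assumed there, covers even $l$, improves the rate, and places the supremum inside the expectation.

## IV. The Replica-Symmetric Formula

We work in the configuration model. Fix $\delta\in(0,1)$ and an integer $N$. In this section $o(1)$ vanishes when first $n\to\infty$ and then $N\to\infty$, at fixed $\delta$ and uniformly in the other indices.

### A. Partial Codes

Take $n$ independent uniform spins $\sigma_i$ with $l$ sockets each, and order the sockets at random. Fix a symmetric law $\mathsf y$. In the model $(n,k,j)$ we observe:

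- every spin through $\mathsf c$;
- the product of the spins in each of the first $k$ blocks of $r$ sockets;
- the spins of the next $j$ sockets through independent copies of $\mathsf y$;
- the pinned spins $\sigma_{J_1},\dots,\sigma_{J_\tau}$, where the $J_t$ are i.i.d. uniform and $\tau$ is uniform on $\{0,\dots,N-1\}$.

The locations of all observations are known. The remaining sockets are called *free*. Let $G(n,k,j)$ be the conditional entropy of $\underline\sigma$.

All cosets of a code have the same conditional entropy, and a single observation changes the entropy by at most $\ln2$. Hence

$$\mathbb Ef=n^{-1}G(n,k,0)+O(\delta)+o(1)\qquad\text{for }k=(1-\delta)m+O(1).\tag{5}$$

Let $\langle\cdot\rangle$ denote the posterior mean. Let $\mathsf q$ be the random symmetric law under which $|\tanh u|$ has the empirical distribution of $|\langle\sigma_i\rangle|$ over the free sockets. Put $\mathsf p=\mathsf q^{\boxtimes(r-1)}$.

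**Lemma 8.** *Suppose that at least $\delta nl$ sockets are free. Perform a bounded number of the operations below on distinct, uniformly chosen free sockets. Up to $o(1)$, the change in entropy is the expected sum of the corresponding terms.*

1. *Add a check: $-H(\mathsf q^{\boxtimes r})$.*
2. *Add an observation through $\mathsf y$: $-\sum_k\gamma_k(1-q_k)y_k$.*
3. *Add a new spin, observed through $\mathsf c$, and $l$ checks that each join it to $r-1$ free sockets: $H(\mathsf c\circledast\mathsf p^{\circledast l})-lH(\mathsf p)$.*

*Proof.* Let $d$ be the number of sockets used, and fix the existing graph. Let $e_t\in[0,\ln2]$ be the entropy of $\sigma_{J_{t+1}}$ given all indices, the first $t$ pinned spins and the other observations. Consider $d$ independent uniform variables. By the chain rule, the expected relative entropy of their joint posterior with respect to the product of its marginals is

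$$\frac1N\sum_{t<N}\sum_{s<d}(e_t-e_{t+s})\le\frac{d^2}N .$$

A uniform free socket belongs to a given variable with probability at most $1/(\delta n)$. So for free sockets sampled with replacement the bound becomes $\delta^{-d}d^2/N$. These sockets belong to distinct variables except with probability $O(1/(\delta n))$. By Pinsker's inequality, the joint posterior of the chosen spins is within expected total variation $o(1)$ of the product of its marginals.

The change in entropy is $\ln2$ for each new spin, minus the conditional mutual information between the new observations and the spins they involve. This is a continuous function of the joint posterior, which ranges over a compact simplex. We may therefore replace the posterior by the product.

Under the product law the operations contribute additively, and the signs of the marginals are irrelevant. A check reveals a parity of entropy $H(\mathsf q^{\boxtimes r})$. An observation changes the entropy by $H(\mathsf q\circledast\mathsf y)-H(\mathsf q)$, which is the second term by (2). In the third operation the new spin retains entropy $H(\mathsf c\circledast\mathsf p^{\circledast l})$. Given that spin, each of the $l$ parities removes $H(\mathsf p)$ from the old spins. ∎

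### B. Proof of Theorem 1, Part 1

*Lower bound.* Fix $\mathsf x$, and take $\mathsf y=\mathsf x^{\boxtimes(r-1)}$ and $M=\lfloor(1-\delta)m\rfloor$. Put $G_k=G(n,k,r(M-k))$. Starting from the model $(n,k,r(M-k-1))$, one check leads to $G_{k+1}$ and $r$ observations lead to $G_k$. We use Lemma 8 and the inequality $q^r-rqx^{r-1}\ge-(r-1)x^r$, valid for $q,x\ge0$:

$$\begin{aligned}G_{k+1}-G_k&=\mathbb E\sum_s\gamma_s\big[q_s^r-1+r(1-q_s)x_s^{r-1}\big]+o(1)\\&\ge(r-1)H(\mathsf x^{\boxtimes r})-rH(\mathsf y)+o(1).\end{aligned}$$

Also $G_0\ge nH(\mathsf c\circledast\mathsf y^{\circledast l})-N\ln2$. Sum over $k<M$, apply (5), and let $\delta\to0$. This gives $\liminf\mathbb Ef\ge\Phi(\mathsf x)$.

*Upper bound.* Write $G(n,k)=G(n,k,0)$ and extend it to real $k$ by linear interpolation. Put $\alpha=(1-\delta)l/r$ and $k_0=\lfloor\alpha n\rfloor-l$. Let $\mathsf q$ refer to the model $(n,k_0,0)$. For integers $k\in[k_0+l,k_0+l+2]$, Lemma 8 gives

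$$G(n,k)-G(n,k_0)=-(k-k_0)\,\mathbb EH(\mathsf q^{\boxtimes r})+o(1).\tag{6}$$

In the model $(n+1,k,0)$, restricting the pins to the first $n$ spins changes the entropy by $O(N^2/n)$. Condition on the positions that the sockets of the last spin occupy in the checks. Delete this spin and $k-k_0$ checks, including all that contain it. What remains is distributed as $(n,k_0,0)$, and the deletion changes the entropy by $O(1)$.

With probability $1-O(\delta)-O(1/n)$, the last spin lies in $l$ distinct checks. In that case the deletion is undone by operation 3 and $k-k_0-l$ copies of operation 1. Thus

$$G(n+1,k)-G(n,k_0)=\mathbb E\big[H(\mathsf c\circledast\mathsf p^{\circledast l})-lH(\mathsf p)-(k-k_0-l)H(\mathsf q^{\boxtimes r})\big]+O(\delta)+o(1).\tag{7}$$

The main terms in (6) and (7) are affine in $k$, so both formulas extend to real $k$ in the same interval. Subtracting gives

$$G(n+1,\alpha(n+1))-G(n,\alpha n)=\mathbb E\Phi(\mathsf q)+O(\delta)+o(1)\le\mathcal H+O(\delta)+o(1).$$

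Summation over $n$ and (5) yield $\limsup\mathbb Ef\le\mathcal H$.

*Concentration.* Let $Z^{(i)}$ be $Z$ with $h_i=+\infty$. Then $\ln Z-\ln Z^{(i)}=\psi(u_i)$, where $u_i$ is the posterior half-log-likelihood ratio of bit $i$. Its law is symmetric, so $\mathbb E_{\underline h}e^{\psi(u_i)}\le2$. The Efron–Stein inequality gives $\operatorname{Var}_{\underline h}\ln Z=O(n)$, uniformly in the graph.

Switching two edges alters at most two checks, and so changes $\mathbb E_{\underline h}\ln Z$ by at most $2\ln2$. Azuma's inequality for random matchings [19] then gives $\mathbb E|f-\mathbb Ef|=O(n^{-1/2})$. Hence $\mathbb E|f-\mathcal H|\to0$, and this transfers to simple graphs. ∎

## V. Analysis at Arbitrary Noise

Let $\mathsf R_\epsilon\mathsf x=e^{-\epsilon}\mathsf x+(1-e^{-\epsilon})\Delta_\infty$. The channel $\mathsf R_\epsilon\mathsf c$ has density evolution map $T_\epsilon=\mathsf R_\epsilon T$. Its functional $\Phi_\epsilon$ satisfies $0\le\Phi-\Phi_\epsilon\le\epsilon$.

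### A. The Value of a Run

**Lemma 9.** *For every $(\epsilon,\mathsf x,t)$-run, $f^{\rm Bethe}(\underline\eta^t)\to\Phi(T_\epsilon^t\mathsf x)$ in $L^1$.*

*Proof.* The negative part of a check message is at most the sum of the negative parts of its inputs. Also $\psi(u)\le\ln2+2u^-$, and under a symmetric law $u^-$ has exponential tails. So each term of (1) has a bounded second moment, on any graph.

Given $\Gamma$, each term is independent of all but boundedly many others, so (1) has variance $O(n)$. The expected number of terms whose neighborhood contains a cycle is $O(1)$. For every other term, the incoming variable messages are independent with law $T_\epsilon^t\mathsf x$, and are independent of any field displayed in that term. The three sums in (1) then give the three terms of $\Phi$. ∎

The next lemma is essentially contained in [15].

**Lemma 10.** *Every maximizer of $\Phi$ is a fixed point of $T$. If $\mathsf x\le T\mathsf x$, then $\Phi(\mathsf x)\le\Phi(T\mathsf x)$.*

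*Proof.* Along $\mathsf z=(1-s)\mathsf x+sT\mathsf x$, the identities (2) give

$$\frac d{ds}\Phi(\mathsf z)=l(r-1)\sum_k\gamma_kz_k^{r-2}\big((T\mathsf x)_k-x_k\big)\big((T\mathsf z)_k-z_k\big).$$

If $\mathsf x\le T\mathsf x$, then $\mathsf z\le T\mathsf x\le T\mathsf z$, and every term is nonnegative. If $\mathsf x\ne\Delta_0$ is not a fixed point, the derivative at $s=0$ is positive. If $\mathsf x=\Delta_0$ is not a fixed point, the derivative is positive for $0<s<1$. ∎

### B. Forgetting the Initial Messages

A run started from a fixed point has stationary message laws, but the individual messages might keep moving. We exclude this for almost every $\epsilon$.

Let $\mathsf x^*$ maximize $\Phi$. The sequence $T_\epsilon^t\mathsf x^*$ increases to a fixed point $\mathsf x^\epsilon$ of $T_\epsilon$, and $\mathsf x^\epsilon$ increases with $\epsilon$. Lemma 10, applied to $\Phi_\epsilon$, gives

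$$\mathcal H\ge\Phi(\mathsf x^\epsilon)\ge\Phi_\epsilon(\mathsf x^\epsilon)\ge\Phi_\epsilon(\mathsf x^*)\ge\mathcal H-\epsilon.\tag{8}$$

The monotone function $g(\epsilon)=x_1^\epsilon$ has a finite derivative almost everywhere.

**Lemma 11.** *Suppose $g'(\epsilon)$ exists and is finite. On the infinite $(l,r)$-regular tree, let $M_t=\tanh\eta^t_{i\to a}$ for the $(\epsilon,\mathsf x^\epsilon,t)$-run. Then $\mathbb E(M_{t+1}-M_t)^2\to0$.*

*Proof.* Write $S=T_\epsilon$ and $\mathsf x=\mathsf x^\epsilon$, and let

$$a_t=\frac d{ds}\,(S^t\mathsf R_s\mathsf x)_1\Big|_{s=0^+}\ge0 .$$

For $s\ge0$ we have $(\mathsf R_sS)^t\mathsf x=T_{\epsilon+s}^t\mathsf x\le\mathsf x^{\epsilon+s}$, with equality at $s=0$. The first moment of the left side is a polynomial in $e^{-s}$. Differentiate each occurrence of $\mathsf R_s$ and use $S\mathsf x=\mathsf x$. This gives $\sum_{j<t}a_j\le g'(\epsilon)$ for every $t$, so $a_t\to0$.

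The variable $M_t$ depends on the fields at depths less than $t$ and on the initial messages at depth $t$. Let $M_t^v$ be its value when the initial message at $v$ is replaced by $+\infty$. Then

$$a_t=\sum_v\mathbb E\big[(M_t^v)^2-M_t^2\big]=\sum_v\mathbb E(M_t^v-M_t)^2 .$$

For the second equality, send a uniform codeword of the tree. By symmetry this changes none of these expectations. Now $M_t$ and $M_t^v$ are posterior means of the root spin, and the second is conditioned in addition on the spin at $v$. The equality is orthogonality of conditional expectations.

Return to the all-plus word, and let $\bar M_t$ be the conditional mean of $M_t$ given all modified fields. Since $M_t^v$ does not depend on the initial message at $v$, the Efron–Stein inequality gives $\mathbb E(M_t-\bar M_t)^2\le a_t$.

In the computation of $M_{t+1}$, the messages at depth $t$ are i.i.d. with law $S\mathsf x=\mathsf x$. They are independent of the fields at smaller depths. So $(\bar M_t)$ is a bounded martingale, and

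$$\|M_{t+1}-M_t\|_2\le\sqrt{a_{t+1}}+\|\bar M_{t+1}-\bar M_t\|_2+\sqrt{a_t}\to0.\qquad∎$$

### C. Proof of Theorem 1, Part 2

Choose $0<\epsilon<\delta/4$ as in Lemma 11, and start the run from $\mathsf x^\epsilon$. Part 1, Lemma 9 and (8) give $\lim_n\mathbb E|f-f^{\rm Bethe}(\underline\eta^t)|\le\epsilon$ for every $t$.

Unless $h_i$ was modified, $(\mathcal M\underline\eta^t)_{i\to a}=\eta_{i\to a}^{t+1}$. Since $\Gamma$ is locally a tree,

$$\limsup_n\mathbb E\operatorname{res}(\underline\eta^t)\le2\epsilon+\mathbb E|M_{t+1}-M_t|.$$

For large $t$ the last term is less than $\delta/4$. ∎

## VI. Analysis Above the MAP Threshold

### A. Proof of Theorem 3

At a fixed point, $\mathsf c\circledast\mathsf y^{\circledast l}=\mathsf x\circledast\mathsf y$. By (2), the channel then drops out of the functional:

$$\Phi(\mathsf x)=\sum_k\gamma_k\phi(x_k),\qquad\phi(u)=1-u-\frac lr+(l-1)u^{r-1}(1-u)+\frac lru^r.\tag{9}$$

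We have $\phi(1)=0$ and

$$\phi'(u)=Bu^{r-2}(1-u)-(1-u^{r-1})=(1-u)u^{r-2}\Big(B-\sum_{j=0}^{r-2}u^{-j}\Big).\tag{10}$$

With $u_*=e^{-s_*}$, the function $\phi$ decreases strictly on $[0,u_*]$ and increases on $[u_*,1]$. Since $\mathcal E(s)=\sum_k\gamma_k(1-e^{-ks})$, we also have $F(s)=\sum_k\gamma_k\phi(e^{-ks})$.

Let $\mathsf x$ be a maximizer. It is a fixed point by Lemma 10. Suppose that $x_1>u_*$.

If $x_k\ge u_*$ for all $k$, then $\Phi(\mathsf x)\le0$. Otherwise there is a real $\nu>1$ with $x_\nu=u_*$, and we put $s=s_*/\nu$. As functions of real $k$, the moment $x_k$ is nonincreasing and $x_k^{1/k}$ is nondecreasing. Therefore

$$u_*\le x_k\le e^{-ks}\quad(k\le\nu),\qquad e^{-ks}\le x_k\le u_*\quad(k\ge\nu).$$

In both ranges $\phi(x_k)\le\phi(e^{-ks})$, so $\Phi(\mathsf x)\le F(s)\le\Lambda_{l,r}$. Either case contradicts $\mathcal H>\Lambda_{l,r}$.

Hence $x_k^{\rm BP}\le x_k\le u_*$ for all $k$. By (9), $\Phi(\mathsf x^{\rm BP})\ge\Phi(\mathsf x)$, and the inequality is strict unless all moments agree. So $\mathsf x=\mathsf x^{\rm BP}$. Theorem 1, Lemma 9 and the continuity of $\Phi$ now give (3). The assertion about $\Lambda_{l,r}$ is proved in Appendix A. ∎

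### B. Exact Solutions

**Lemma 12.** *Suppose $\|\underline h\|_\infty\le h$ and $\rho(h)<1$. Then $\mathcal M$ maps the box $\|\underline\eta\|_\infty\le L(h)$ into itself, and is a contraction there with constant $\rho(h)$.*

*Proof.* Write $L=L(h)$. For $|z|\le1$, the derivative of $u\mapsto\operatorname{artanh}(z\tanh u)$ has modulus at most $|z|$. So on the box $|\partial\hat\eta_{a\to i}/\partial\eta_{j\to a}|\le\tanh^{r-2}L$, which gives the contraction constant. It also gives $|\hat\eta_{a\to i}|\le L\tanh^{r-2}L$. Hence $\|\mathcal M\underline\eta\|_\infty\le h+L/(r-1)=L$. ∎

*Proof of Corollary 4.* Since $r\le l/(1-R)$, Theorem 3 gives $\Lambda_{l,r}=0$ for large $l$. Suppose $\mathcal H>0$. The preceding proof shows that $c_k\le x_k^{\rm BP}\le u_*$.

For $u\le u_*$, formula (10) gives $Bu^{r-2}(1-u)\le1$ and $u^{r-2}\le1/(l-1)$. Consequently

$$\phi(u)\le1-u-\frac lr+\frac1{r-1}+\frac l{r(l-1)}\le1-u-\frac{l-3}r .$$

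By (9), $0<\mathcal H\le h_2(p)-\frac{l-3}r\ln2$. Thus $h_2(p)\ge\frac14(1-R)\ln2$, and $h=\frac12\ln\frac{1-p}p$ is bounded in terms of $R$ alone. So $\rho(h)\le r^2\tanh^{r-2}(2h)<1$ for $l\ge l_0(R)$.

On the box of Lemma 12, $f^{\rm Bethe}$ is Lipschitz in the supremum norm, uniformly in $n$. Also $\|\mathcal M^t\underline0-\underline\eta^\infty\|_\infty\le L(h)\rho(h)^t$. The claim follows from (3). ∎

## VII. Analysis at High Noise

### A. A Polymer Model on the Checks

For $U\subset C$, let $\partial_oU$ be the set of variables with an odd number of edges to $U$. Put $t_i=\tanh h_i$. Writing each constraint as $\frac12(1+\prod_{i\in\partial a}s_i)$ and summing over the spins gives

$$Z=2^{-m}\,\Xi\,\prod_i(1+e^{-2h_i}),\qquad\Xi=\sum_{U\subset C}w(U),\qquad w(U)=\prod_{i\in\partial_oU}t_i.\tag{11}$$

If $l$ is odd, call every $U$ *admissible*. If $l$ is even, call $U$ admissible when $|U|\le m/2$.

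**Lemma 13.** *There is $\beta>0$ such that, with probability $1-O(1/n)$, every admissible $U$ satisfies $|\partial_oU|\ge\beta|U|$.*

The proof is in Appendix B. Fix a graph with this property.

Two checks are adjacent if they share a variable. A *polymer* is a nonempty connected admissible set of checks. Two polymers are compatible if they are disjoint and not adjacent. The weight $w$ factorizes over connected components. Let $\Xi_{\rm pol}$ be the sum of $w(U)$ over all $U$ whose components are admissible.

We use the Kotecký–Preiss theorem [20] in the following form. Suppose that every polymer $\gamma$ satisfies

$$\sum_{\gamma'\text{ incompatible with }\gamma}|w(\gamma')|e^{(1+K)|\gamma'|}\le|\gamma|.$$

Then $\ln\Xi_{\rm pol}=\sum_X\varphi(X)$, where $X$ runs over clusters, that is, sets of polymers whose incompatibility graph is connected. Each $\varphi(X)$ is an analytic function of the weights in $X$. For a subfamily of polymers, the same formula holds with the sum restricted to that subfamily. Writing $\|X\|=\sum_{\gamma\in X}|\gamma|$, we have for every check $a$

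$$\sum_{X\text{ covering }a}|\varphi(X)|e^{K\|X\|}\le1.\tag{12}$$

Take $K=3\ln(lr)$ and $\theta=\tanh h_0$. At most $(elr)^k$ polymers of size $k$ contain a given check. For complex $|t_i|\le2\theta<1$ we have $|w(\gamma)|\le(2\theta)^{\beta|\gamma|}$. So the hypothesis holds on this polydisc when $h_0$ is small. We also require $\rho(h_0)\le e^{-K}$.

For odd $l$, $\Xi=\Xi_{\rm pol}$. For even $l$, the symmetry $w(U)=w(C\setminus U)$ gives, for real fields,

$$|\Xi-2\Xi_{\rm pol}|\le3\cdot2^m\theta^{\beta m/2}.$$

By (12), $\Xi_{\rm pol}\ge e^{-m}$. After decreasing $h_0$ we have, for either parity,

$$|\ln\Xi-\ln\Xi_{\rm pol}|\le1.\tag{13}$$

### B. Proof of Theorem 6

*Upper bound.* Let $Z_{\rm pol}$ be (11) with $\Xi_{\rm pol}$ in place of $\Xi$. We compare the gradients of $\ln Z_{\rm pol}$ and $nf^{\rm Bethe}(\underline\eta^\infty)$.

Let $d_i\ge0$ be the largest $d$ such that the checks at distance less than $2d$ from $i$, together with their edges, form a tree. Let $Z_i$ be the partition function in which only these checks are kept. There are at most $n/(r-1)\le m/2$ of them, so all their subsets are admissible. Thus $Z_i$ corresponds to a subfamily of polymers.

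A cluster that depends on $t_i$ covers a check in $\partial i$. If it also leaves the tree, then $\|X\|>d_i$. By (12) and Cauchy's estimate,

$$|\partial_{h_i}\ln Z_{\rm pol}-\partial_{h_i}\ln Z_i|\le l\theta^{-1}e^{-Kd_i}.$$

BP is exact on a tree. So $\partial_{h_i}\ln Z_i=\tanh(h_i+\sum_a\hat\eta_{a\to i})-1$, evaluated at the messages $\mathcal M^{d_i}\underline0$. The solution $\underline\eta^\infty$ is smooth in $\underline h$ by the implicit function theorem. By stationarity, the derivative of $nf^{\rm Bethe}(\underline\eta^\infty)$ in $h_i$ is the same expression evaluated at $\underline\eta^\infty$. Lemma 12 shows that the two differ by $O(e^{-Kd_i})$.

At $\underline h=\underline0$, both $\ln Z_{\rm pol}$ and $nf^{\rm Bethe}$ equal $(n-m)\ln2$. Integrating along a segment and using (13), we obtain

$$\sup_{\|\underline h\|_\infty\le h_0}\big|\ln Z-nf^{\rm Bethe}(\underline\eta^\infty)\big|\le1+O\Big(\sum_i(lr)^{-3d_i}\Big).$$

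To decide whether $d_i\le d$ one exposes $O((lr)^d)$ edges. A union bound over pairs of them gives $\mathbb P(d_i\le d)=O((lr)^{2d}/n)$. The right side therefore has bounded expectation. On the graphs excluded by Lemma 13, both $f$ and $f^{\rm Bethe}$ are bounded, so these graphs contribute $O(1/n)$.

*Lower bound.* The number of 4-cycles is asymptotically Poisson with positive mean, and with high probability no connected subgraph of a fixed size contains two cycles [19]. So with probability bounded below, there are checks $a,b$ that share exactly two variables, while every other check meets $\partial a\cup\partial b$ at most once.

Set $h_i=h_0$ on $\partial a\,\triangle\,\partial b$ and $h_i=0$ elsewhere. Every check then has at least two neighbors with zero field. So $\eta^\infty_{i\to a}=h_i$ on all edges, and all check messages vanish. By (1) and (11),

$$\ln Z-nf^{\rm Bethe}(\underline\eta^\infty)=\ln\Xi\ge\ln(1+\theta^{2r-4}).\qquad∎$$

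## VIII. Discussion

### A. The Decoder Can Miss the Entropy

The restriction on the degrees in Theorem 3 cannot simply be dropped.

**Proposition 14.** *For $l=4$ and all large $r$, there is a channel with $\Phi(\mathsf x^{\rm BP})<0<\mathcal H$. In particular, (3) can fail above the MAP threshold.*

*Proof.* Let the channel erase with probability $3.2/r$, and otherwise flip with probability $p=r^{-5/4}$. It is degraded from the BSC, so (4) gives

$$\mathcal H\ge h_2(p)-\frac4rh_2(rp)\sim\frac14p\ln r>0 .$$

A message is zero if its bit is erased and each of the three incoming checks receives a zero message. Since $3.2(1-e^{-2})^3>2$, induction shows that for large $r$ every $T^t\Delta_0$ has mass at least $2/r$ at zero. Moreover $\phi'(1-2/r)\to7e^{-2}-1<0$. Hence

$$(1-3.2/r)(1-2p)^{2k}=c_k\le x_k^{\rm BP}\le1-2/r<u_* .$$

By (9) and the bound $\phi'\ge-1$,

$$\Phi(\mathsf x^{\rm BP})\le\sum_k\gamma_k\phi(c_k)\le\phi(1-3.2/r)\ln2+h_2(p).$$

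Finally, $r\phi(1-3.2/r)\to-0.8+13.6e^{-3.2}<0$, whereas $rh_2(p)\to0$. ∎

### B. Open Questions

Theorem 1 gives asymptotic solutions of the BP equations. We obtain exact solutions at high noise for all degrees, and on the BSC down to the MAP threshold for large degrees. We have not proved that suitable exact solutions exist near the threshold for small degrees. It also remains open whether (3) holds on the BSC for all degrees whenever $\mathcal H>0$. For the $(3,6)$ ensemble, the missing interval lies between the MAP threshold and $p=1/8$.

## Appendix A. Bounds on $\Lambda_{l,r}$

Put $A(v)=4\mathcal E(v)/v$ and

$$D(v)=-vA'(v)=\frac{4\mathcal E(v)}v-2e^{-v/2}\operatorname{artanh}e^{-v/2}.$$

The series for $\mathcal E$ gives $vD(v)=\int_0^vW$, where

$$W(v)=v\sum_{k\ge1}\frac{2k}{2k-1}e^{-kv}=\frac v{e^v-1}+ve^{-v/2}\operatorname{artanh}e^{-v/2}.$$

From the definition of $F$,

$$\frac{4F(s)}s=A(s)-BA((r-1)s)+(B-1)A(rs)=\int_s^{(r-1)s}D\,\frac{dv}v-(B-1)\int_{(r-1)s}^{rs}D\,\frac{dv}v.\tag{14}$$

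*Upper bound on $D$.* Write $v=2w$. We use $w\le\sinh w$, $\ln(z\coth z)\le z^2/3$ and $w\ln(2/w)\le1.4w+2e^{-2.4}$. They give

$$e^wW\le1+w\ln\coth(w/2)\le1.182+1.4w+w^3/12\le1.2\,e^w .$$

The last step uses the Taylor series of $e^w$ and $0.018-0.2w+0.6w^2>0$. Thus $D\le6/5$.

*Lower bound on $D$.* We have $W\ge v/(e^v-1)+ve^{-v}\ge1+v/2-v^2$, so $D\ge11/12$ on $(0,1]$. On $[1,\infty)$ the function $W$ decreases, so $vD(v)$ is concave there. Hence for $v_0\ge1$ we have $D\ge\min\{11/12,D(v_0)\}$ on $(0,v_0]$.

Take $v_0\ge\max\{1,rs_*\}$. Since $\ln\frac r{r-1}\ge\frac1{r-1/2}$, formula (14) gives, for $0<s\le s_*$,

$$\frac{4F(s)}s\le\frac65\ln(r-1)-\frac{B-1}{r-1/2}\min\Big\{\frac{11}{12},D(v_0)\Big\}.\tag{15}$$

Therefore $\Lambda_{l,r}=0$ whenever

$$Q:=\frac{6(r-1/2)\ln(r-1)}{5(B-1)}\le\min\Big\{\frac{11}{12},D(v_0)\Big\}.\tag{16}$$

The condition $v_0\ge rs_*$ is checked by verifying $\sum_{j=0}^{r-2}e^{jv_0/r}\ge B$.

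*The cases $4\le l\le6$ with $r\le2l$.* Direct substitution verifies that condition and the following bounds.

| Degrees | $v_0$ | $Q$ is less than | $D(v_0)$ exceeds |
|---|---|---|---|
| $(4,5)$, $(4,6)$ | 3 | 0.76 | 0.78 |
| $(4,7)$ | 2.6 | 0.83 | 0.85 |
| $(4,8)$ | 2.46 | 0.876 | 0.880 |
| $l=5$, $6\le r\le10$ | 3.4 | 0.716 | 0.728 |
| $l=6$, $7\le r\le12$ | 4 | 0.62 | 0.64 |

*The remaining cases.* These all have $l\ge6$. By Jensen's inequality we may take $v_0=\frac{2r}{r-2}\ln(l-1)$, which exceeds $3.2$. Since $vD(v)$ increases and $D(3.2)>0.75$, the minimum in (16) is at least $2.4/v_0$. Also

$$\frac{B-1}{r-1/2}=l-1-\frac{l+1}{2r-1}\ge l-1.54 .$$

So it suffices to prove

$$\frac r{r-2}\ln(r-1)\ln(l-1)\le l-1.54.\tag{17}$$

If $r>2l$ and $\ln l\,\ln r\le l-3$, then (17) follows from $(1-1/l)(l-1.54)\ge l-3$.

If $l\ge7$ and $r\le2l$, the left side of (17) increases with $r$. It is therefore at most $\frac l{l-1}\ln(2l-1)\ln(l-1)$. This function of $l$ is less than $5.37$ at $l=7$, and its derivative is less than $1$ for $l\ge7$. This proves (17).

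*The case $(3,6)$.* Here $s_*<0.302$ and $D(2)>11/12$. By (15), $\Lambda_{3,6}\le\frac{0.302}4\big(\frac65\ln5-\frac32\big)<0.033$. ∎

## Appendix B. Proof of Lemma 13

In a simple graph, a single check satisfies $|\partial_oU|=r$. For $k=|U|\ge2$ we use the configuration model. Let $\lambda\le1/(2l)$ be a small positive constant.

*Small sets.* Suppose $2\le k\le\lambda m$, and expose the $rk$ edges of $U$ in turn. Each reaches a previously reached variable with conditional probability at most $2rk/n$. If this happens at most $0.45rk$ times, then at least $0.1rk$ variables are reached exactly once. Since $0.45r\ge1.8$, the probability that some such $U$ fails is at most

$$\sum_{2\le k\le\lambda m}\binom mk2^{rk}\Big(\frac{2rk}n\Big)^{1.8k}\le\sum_{2\le k\le\lambda m}\big(K'(k/n)^{0.8}\big)^k .$$

Here $K'$ depends only on $l$ and $r$. For small $\lambda$ the sum is $O(n^{-1.6})$.

*Intermediate sets.* Suppose $k=um$ with $\lambda\le u\le1-\lambda$. The edges of $U$ occupy a uniform subset of $unl$ variable sockets. Divide the sockets into $l$ classes, each containing one socket of every variable. Let $u_1,\dots,u_l$ be the densities of the subset in these classes. Their mean is $u$.

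The subset is determined by $\partial_oU$ and its restriction to any $l-1$ classes. Omit a class for which $h_2(u_j)$ is largest. By concavity, the remaining entropies sum to at most $(l-1)h_2(u)$. So the number of subsets with $|\partial_oU|\le\beta n$ is at most

$$(n+1)^l\exp\{n[h_2(\beta)+(l-1)h_2(u)]\}.$$

Divide by $\binom{nl}{unl}\ge e^{nlh_2(u)}/(nl+1)$ and sum over $U$. The failure probability is at most

$$n^{O(1)}\exp\{n[h_2(\beta)-(1-l/r)h_2(\lambda)]\}.$$

Since $l<r$, this is exponentially small for small $\beta$.

*Large sets.* Sets with $k>(1-\lambda)m$ are admissible only for odd $l$. For such a set, at least $n-r\lambda m\ge n/2$ variables have all $l$ neighbors in $U$. These variables belong to $\partial_oU$. ∎
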